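\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\lsm}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Almost periodic solutions without symmetry]{Regularity of almost periodic solutions for mass-critical NLS without symmetry, and the rigidity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $L^2_x$ solutions of $iu_t+\Delta u=-|u|^{4/d}u$ in all dimensions $d\ge1$, with no symmetry assumption. We show that a maximal-lifespan solution which is almost periodic modulo scaling is global, lies in $H^{2+\eps}_x$, has zero energy, and has uniformly localized kinetic energy. For solutions almost periodic modulo all symmetries, the same holds up to a Galilean boost if and only if the spatial center grows at most linearly. We also prove that a solution with ground state mass which fails to scatter in one time direction is a solitary wave or a pseudo-conformal image of one. This was known for $d\le15$, and our result settles the rigidity conjecture in the remaining dimensions.
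\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
This paper concerns the focusing mass-critical equation
\begin{equation}\label{nls}
iu_t+\Delta u=-F(u),\qquad F(u)=|u|^{\frac4d}u,\qquad x\in\R^d,\ d\ge1 .
\end{equation}
Throughout, $p=2+\frac4d$. The mass, momentum and energy
\[
M(u)=\|u\|_2^2,\qquad P(u)=\im\int\bar u\nabla u\,dx,\qquad E(u)=\tfrac12\|\nabla u\|_2^2-\tfrac1p\|u\|_p^p
\]
are conserved, the last two for $H^1_x$ data. The equation and the mass are invariant under phase rotations, translations, scaling, Galilean boosts, time reversal, and the pseudo-conformal transformation
\begin{equation}\label{pc}
u(t,x)\mapsto |t|^{-\frac d2}e^{\frac{i|x|^2}{4t}}u\bigl(-\tfrac1t,\tfrac x{|t|}\bigr).
\end{equation}

\begin{defn}[Solution]
A solution on an interval $I$ is a function which belongs to $C_tL^2_x\cap L^p_{t,x}$ on compact subintervals of $I$ and satisfies the Duhamel formula for \eqref{nls}. It has \emph{maximal lifespan} if it has no proper extension.
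\end{defn}

The local theory is due to Cazenave and Weissler \cite{CW}. It shows that $H^1_x$ regularity persists on the whole lifespan, and that a maximal-lifespan solution scatters in a time direction exactly when its $L^p_{t,x}$ norm in that direction is finite. Concentration compactness reduces many large data questions to the following class \cite{TVZ}.

\begin{defn}[Almost periodic solutions]
A solution $u$ on $I$ is \emph{almost periodic modulo symmetries} if there are functions $N(t)>0$, $x(t),\xi(t)\in\R^d$ and $C(\eta)$ such that for all $t\in I$ and $\eta>0$,
\[
\int_{|x-x(t)|>C(\eta)/N(t)}|u(t,x)|^2dx+\int_{|\xi-\xi(t)|>C(\eta)N(t)}|\hat u(t,\xi)|^2d\xi\le\eta .
\]
If $x(t)=\xi(t)\equiv0$, it is \emph{almost periodic modulo scaling}.
\end{defn}

Additional regularity of such solutions was found by Killip, Tao and Visan \cite{KTV} and Killip, Visan and Zhang \cite{KVZ}, for radial solutions with special behavior of $N(t)$. Li and Zhang \cite{LZ} removed the restriction on $N(t)$. They proved that for $d\ge4$, a radial maximal-lifespan solution which is almost periodic modulo scaling lies in $H^{1+\eps}_x$ for some $\eps<\frac4d$, and that its kinetic energy is localized uniformly in time. They left $d=2,3$ open.

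Without symmetry, Dodson's long time Strichartz estimates give regularity when $\int N(t)^3dt<\infty$. His scattering theorems show that nonzero almost periodic solutions of maximal lifespan exist only for the focusing sign, and only at or above the ground state mass \cite{Dbook,D15}. Recently Kwak and Kwon \cite{KK} excluded the self-similar case $N(t)=t^{-1/2}$ for every mass and dimension. Our main theorem makes no assumption on the dimension, the symmetry, the mass, $N(t)$ or $\xi(t)$. Set
\[
s_1=s_2=\infty,\qquad s_3=4,\qquad s_d=2+\tfrac8d\quad(d\ge4).
\]

\begin{thm}\label{main}
Let $d\ge1$. Let $u\ne0$ be a maximal-lifespan solution on $I$ which is almost periodic modulo symmetries. The following are equivalent:
\begin{enumerate}
\item[(i)] $\sup_{t\in I}|x(t)|/(1+|t|)<\infty$;
\item[(ii)] $u(t)\in H^1_x$ for some $t\in I$.
\end{enumerate}
If they hold, then $I=\R$. Moreover, after the Galilean boost which makes $P(u)=0$, we have $E(u)=0$ and, uniformly in $t\in\R$,
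\begin{gather}
\|u(t)\|_{\dot H^s_x}\lsm_{u,s}N(t)^s\qquad\text{for all }0\le s<s_d,\label{reg}\\
\int_{|x-x(t)|>R}|\nabla u(t,x)|^2dx\lsm_u R^{-2}\qquad\text{for all }R>0.\label{loc}
\end{gather}
If $u$ is almost periodic modulo scaling, all these conclusions hold with no boost.
\end{thm}

The regularity comes from a statement in which compactness plays no role.

\begin{thm}\label{cone}
Let $d\ge1$ and let $u\neq0$ be a solution on an open interval $I$. Suppose that for some $R_0$,
\begin{equation}\label{H}
\|u(t)\|_{L^2(|x|>R_0(1+|t|))}\to0\quad\text{as }t\to\inf I\text{ and as }t\to\sup I.
\end{equation}
Then $I=\R$, and $u(t)\in H^s_x$ for all $t$ and all $s<s_d$. For any $\tau_0>0$, the norm $\|u(0)\|_{H^s_x}$ is bounded in terms of $s$, $M(u)$, $R_0$, $\tau_0$ and the rate at which
\[
\omega(R)=\sup_t\|u(t)\|_{L^2(|x|>R(1+|t|))}+\sup_{|t_0|\le\tau_0}\|u\|_{L^p_{t,x}(|t-t_0|<1/R)}
\]
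tends to zero as $R\to\infty$.
\end{thm}

\begin{rem}
Condition (i) is automatic if $|u|$ is invariant under a group of orthogonal maps with no nonzero fixed vector, since then $|x(t)|\lsm1/N(t)$. Thus Theorem \ref{main} covers radial, splitting-spherical and even solutions. In particular it settles the cases $d=2,3$ left open in \cite{LZ}.
\end{rem}

\begin{rem}
For $d\ge4$, $s_d$ is twice the order of smoothness of $F$. For $d\ge3$ some finite limit is necessary, because a sign-changing radial solitary wave is not $C^\infty$ at its nodal spheres. We do not claim that $s_d$ is optimal there.
\end{rem}

\begin{rem}
Two questions remain open above the ground state mass. We do not know whether some almost periodic solution violates (i); by Theorem \ref{main} it would never lie in $H^1_x$. We also do not know whether almost periodicity in one time direction gives regularity. At the ground state mass, Theorem \ref{rigid} answers both.
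\end{rem}

\subsection{The rigidity conjecture}
The ground state $Q$ is the positive radial decaying solution of $\Delta Q-Q+Q^{1+4/d}=0$ \cite{Kw}. The rigidity conjecture, as stated in \cite{LZ}, asserts that up to symmetries the only non-scattering solutions of mass $M(Q)$ are $e^{it}Q$ and its image under \eqref{pc}.

Merle \cite{M} proved this for finite time blowup in $H^1_x$. Global radial $H^1_x$ solutions were treated in \cite{KLVZ,LZ2}, and radial $L^2_x$ solutions which scatter in neither direction in \cite{LZ}, for $d\ge4$. Dodson \cite{D1,D2} proved the full conjecture for $d\le15$. To our knowledge the case $d\ge16$ has remained open. The time differences that take us beyond the smoothness of $F$ in Theorem \ref{main} also remove this restriction.

\begin{thm}[Rigidity in all dimensions]\label{rigid}
Let $d\ge1$. Let $u$ be a maximal-lifespan solution on $I$ with $M(u)=M(Q)$ which does not scatter forward in time. Up to phase rotation, space-time translation, scaling and Galilean boost, $u$ is $e^{it}Q$ if $\sup I=\infty$, and is the image of $e^{it}Q$ under \eqref{pc} otherwise.
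\end{thm}

We give a proof for all $d\ge5$, and quote $d\le4$ from \cite{D1,D2}.

\subsection{Main ideas of the proofs}
We replace the radial in-out decomposition of \cite{KTV,KVZ} by a splitting into left and right moving waves in a wedge $\{x_1>1+|t|\}$. A fast wave in the wedge stays there in one of the two time directions, so under \eqref{H} it must be produced by the nonlinearity in the wedge. No spatial decay is available. Instead, an induction on scales shows that small mass in a half-space forces a small $L^p_{t,x}$ norm there. This closes an iteration for differences of $u$ over nested regions. Following an idea of Kato \cite{Ka}, we take differences in time, each of which is worth two in space.

Related exterior estimates were obtained by Tao \cite{T} for radial solutions, by L.~Zhang \cite{Z} for $H^1_x$ blowup solutions (also by absorption over nested regions), and by Hassell, Jia and Wu \cite{HJW} under $L^\infty$ smallness. For gKdV, smoothness of compact solutions is proved in \cite{LM}. Global existence uses \eqref{pc} and Carleman estimates in the manner of \cite{KS,IK}, two tools that also appear in \cite{KK}. The control of $x(t)$ is a virial argument of the type in \cite{N,Z}.

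For Theorem \ref{rigid} we keep Dodson's plan \cite{D2}: reduce to solutions near $Q$, prove a virial estimate, and show that the energy vanishes. Our virial functional is a bounded variant of the local virial of Merle and Rapha\"el \cite{MR}. The main new point is an almost conserved energy, in the sense of \cite{CKSTT}, which is built from a time difference rather than a frequency cutoff.

\section{Preliminaries}
\subsection{Some notations}
We write $L=i\partial_t+\Delta$, $D_1=-i\partial_1$, $x=(x_1,x')$ and $\jp x=(1+|x|^2)^{1/2}$. Fix a smooth radially decreasing $\phi$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Then $P_{\le N}$ has symbol $\phi(\xi/N)$, $P_{>N}=1-P_{\le N}$ and $P_N=P_{\le N}-P_{\le N/2}$. Fix also a smooth $\chi_0$ on $\R$, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. For $\Omega\subset\R^{1+d}$ let
\[
\|w\|_{S(\Omega)}=\sup_t\|1_\Omega w(t)\|_2+\|w\|_{L^p(\Omega)} .
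\]
We write $w\in S_0(\Omega)$ if this is finite and $1_\Omega w\in C_0(\R;L^2_x)$. Solutions are extended by zero outside their time interval. The symbol $\delta_h$ denotes the forward difference of step $h>0$ in a specified variable.

\subsection{Some analysis tools}
The next lemma is a standard consequence of compactness and the local theory; see \cite[Section 5]{KV}.

\begin{lem}\label{ap}
Let $u\ne0$ be a maximal-lifespan solution, almost periodic modulo symmetries, and let $\lambda=1/N$. Then $x(t)$ is locally bounded, $\lambda(t)\to0$ at a finite endpoint of $I$, and $\lambda(t)\lsm_u\lambda(t_0)+|t-t_0|^{1/2}$. There is $\tau_0>0$ such that the solutions obtained by using the symmetries to normalize $(t_0,\lambda(t_0),x(t_0),\xi(t_0))$ to $(0,1,0,0)$, for $t_0\in I$, form a precompact set in $L^p([-2\tau_0,2\tau_0]\times\R^d)$.
\end{lem}

For an $H^1_x$ solution and a real weight $a$ with $\nabla a\in C_c^\infty$, the function $V_a=\int a|u|^2$ satisfies $V_a'=2\im\int\bar u\nabla a\cdot\nabla u$ and
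\begin{equation}\label{vir}
V_a''=\int 4\nabla^2a(\nabla u,\nabla\bar u)-\tfrac4{d+2}\Delta a\,|u|^p-\Delta^2a\,|u|^2\,dx.
\end{equation}

\begin{lem}[Unique continuation, {\cite[Theorem 2.5]{IK}}]\label{uc}
A solution of \eqref{nls} on $[t_1,t_2]$ which vanishes on $\{x_1>b\}$ at both times $t_1<t_2$ is zero.
\end{lem}

\subsection{Strichartz estimates}
We use the standard estimates \cite{KT} and the following variant. Let $S'=L^{p'}_{t,x}+L^1_tL^2_x$.

\begin{lem}\label{str}
If the functions $m(t,s,\cdot)$ on $\R$ have supremum and total variation at most $A$, then
\[
\Bigl\|\int m(t,s,D_1)e^{i(t-s)\Delta}G(s)\,ds\Bigr\|_{S(\R^{1+d})}\lsm A\|G\|_{S'} .
\]
\end{lem}
\begin{proof}
By the Marcinkiewicz theorem, $m(t,s,D_1)$ has norm $O(A)$ on $L^{p'}_x$, $L^2_x$ and $L^p_x$. The bound $L^{p'}\to L^p$ then follows from the dispersive estimate and Hardy--Littlewood--Sobolev. The other three follow from the homogeneous estimate, its dual and Minkowski's inequality.
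\end{proof}

\subsection{The left-right decomposition}
For $1\le\theta\le2$ let $W_\theta=\{x_1>\theta(1+|t|)\}$. In \eqref{wedge} below it is essential that the coefficient of $Lw$ is independent of $\delta$.

\begin{lem}\label{lin}
\textup{(a)} Let $1\le\theta<\theta+\delta\le2$ and $w\in S_0(W_\theta)$. With $\delta_h$ acting in $x_1$,
\begin{equation}\label{wedge}
\|\delta_hw\|_{S(W_{\theta+\delta})}\lsm\|Lw\|_{L^{p'}(W_\theta)}+h\delta^{-8}\|w\|_{S(W_\theta)}.
\end{equation}
\textup{(b)} Let $J$ be a compact interval with $|J|\le1$, and let $w\in C(J;L^2_x)$. Then
\[
\|w\|_{L^p(J\times\{x_1>2\})}\lsm\|Lw\|_{L^{p'}(J\times\{x_1>1\})}+\|w\|_{L^\infty_tL^2_x(J\times\{x_1>1\})}.
\]
\end{lem}

\begin{proof}
Let $m$ be smooth, equal to $0$ for $\xi\le2$ and to $1$ for $\xi\ge3$. Put $\Pi_\pm=m(\pm D_1)$ and $\Pi_0=1-\Pi_+-\Pi_-$. The kernel of $e^{-i\tau\partial_1^2}\Pi_+$ is $K(\tau,z)=\frac1{2\pi}\int e^{iz\xi+i\tau\xi^2}m(\xi)d\xi$. If $\tau\ge0$ and $z+2\tau>0$, the derivative of the phase is at least $\max(z+4\tau,\tau\xi)$ on the support of $m$. Each integration by parts therefore gains $\xi^{-1}(z+4\tau)^{-1}$, and
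\begin{equation}\label{ker}
|\partial_z^jK(\tau,z)|\lsm(z+4\tau)^{-6},\qquad j=0,1,2 .
\end{equation}

(a) Let $\chi=\chi_0\bigl((x_1-\theta(1+|t|))/\delta\bigr)$ and $v=\chi w$. Then
\[
Lv=\chi Lw+\partial_1g_1+g_0,\qquad g_1=2w\partial_1\chi,\quad g_0=(i\partial_t\chi-\partial_1^2\chi)w,
\]
and $\|g_j\|_{L^\infty_tL^2_x}\lsm\delta^{-2}\|w\|_{L^\infty_tL^2_x(W_\theta)}$. Since $v=w$ on $W_{\theta+\delta}$ and $\|\partial_1\Pi_0v\|_S\lsm\|v\|_S$, by time reversal it is enough to treat $\Pi_+v$. As $\|v(t)\|_2\to0$ for $t\to\infty$,
\[
\Pi_+v(t)=i\int_t^\infty e^{i(t-s)\Delta}\Pi_+(\chi Lw+\partial_1g_1+g_0)(s)\,ds .
\]
The term $\chi Lw$ is handled by Strichartz. Call the remaining part $v_1$.

Let $(t,x)\in W_{\theta+\delta}$, let $(s,y)$ lie in the support of $g_j$, and put $\tau=s-t\ge0$, $z=x_1-y_1$. Then $z+2\tau\ge\delta(\frac12+|t|)$, so $z+4\tau\gtrsim\delta(1+|t|+|s|+|z|)$. By \eqref{ker},
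\[
|v_1|+|\partial_1v_1|\lsm\delta^{-6}\sum_j\iint\frac{|e^{i(t-s)\Delta_{x'}}g_j(s,y_1,\cdot)|(x')}{\jp t^2\jp s^2\jp{x_1-y_1}^2}\,dy_1ds\quad\text{on }W_{\theta+\delta}.
\]
For each $s$, $y_1$ ranges over an interval of length at most $1$. The flow $e^{it\Delta_{x'}}$ is unitary and maps $L^2_{x'}$ to $L^q_tL^p_{x'}$ with $q=\frac{2(d+2)}{d-1}>p$; it is absent if $d=1$. Minkowski and H\"older thus give
\[
\|v_1\|_{S(W_{\theta+\delta})}+\|\partial_1v_1\|_{S(W_{\theta+\delta})}\lsm\delta^{-8}\|w\|_{L^\infty_tL^2_x(W_\theta)} .
\]
This proves (a).

(b) Take $J\subset[0,1]$ and $\chi=\chi_0(x_1-1)$. Estimate $\Pi_0v$ by Strichartz, using $\Pi_0(\partial_1g_1+g_0)\in L^1_tL^2_x$. Use Duhamel from the right endpoint of $J$ for $\Pi_+v$, and from the left endpoint for $\Pi_-v$. The free terms are bounded by Strichartz. Since $z\ge\frac12$ for $x_1>2$, the estimate for $v_1$ applies with $\delta=1$.
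\end{proof}

\section{Localization for kinetic energy}

In this section $u$ is an arbitrary solution, and constants depend only on $d$.

\begin{prop}[Small mass in a half-space]\label{half}
There is $\eta_0>0$ with the following property. If $|J|\le r^2$ and $\|u(t)\|_{L^2(x_1>0)}\le\eta\le\eta_0$ on the interval $J$, then
\begin{equation}\label{half1}
\|u\|_{L^p(J\times\{x_1>2r\})}\lsm\eta .
\end{equation}
Consequently, if $\|u(t)\|_{L^2(x_1>a+b|t|)}\le\eta\le\eta_0$ for all $t$, then
\begin{equation}\label{half2}
\|u\|_{L^p(\{x_1>a+b|t|+2(1+|t|)\})}\lsm\eta .
\end{equation}
\end{prop}

\begin{proof}
We may assume that $J$ is compact and $\eta>0$. Let $Y(\rho)$ be the supremum of $\|u\|_{L^p(J'\times\{x_1>2\rho\})}$ over intervals $J'\subset J$ with $|J'|\le\rho^2$. Rescaling Lemma \ref{lin}(b) and cutting $J'$ in four gives
\[
Y(\rho)\le C\eta+CY(\rho/2)^{1+4/d}.
\]
Since $u\in L^p(J\times\R^d)$, we have $Y(\rho)\to0$ as $\rho\to0$. For small $\eta_0$, induction on dyadic scales gives $Y(\rho)\le2C\eta$ for all $\rho$.

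For \eqref{half2} consider $t\ge0$. A boost and a translation reduce to $a=b=0$. Shift time by $1$ and apply \eqref{pc}. The time interval now has length at most $1$, the region $x_1>0$ is unchanged, and $x_1>2(1+t)$ becomes $x_1>2$. Both norms are preserved, so \eqref{half1} applies.
\end{proof}

\begin{prop}[Kinetic energy outside a cone]\label{kin}
There is $\eta_1>0$ with the following property. If $1_{\{x_1>|t|\}}u\in C_0(\R;L^2_x)$ has norm $\eta\le\eta_1$, then for all $t$,
\begin{equation}\label{kin1}
\|\partial_1u(t)\|_{L^2(x_1>6(1+|t|))}\lsm\eta .
\end{equation}
If $a\ge0$ and $1_{\{|x|>a+|t|\}}u\in C_0(\R;L^2_x)$ has norm $\eta\le\eta_1$, then for all $t$,
\begin{equation}\label{kin2}
\|\nabla u(t)\|_{L^2(|x|>2a+12(1+|t|))}\lsm\eta .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{half2}, $\|u\|_{S(\{x_1>2+3|t|\})}\lsm\eta$. Rescale by $3$ and translate so that this wedge becomes $W_1$. The region in \eqref{kin1} then lies in $W_2$. The extension of $u$ by zero solves \eqref{nls} in $W_1$, because it is continuous in $L^2_x$ there.

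Let $\delta_h$ act in $x_1$, and put $w=\delta_hu$ and $A(\theta)=\|w\|_{S(W_\theta)}\lsm\eta$. By H\"older, $\|Lw\|_{L^{p'}(W_\theta)}\lsm\eta^{4/d}A(\theta)$. For $\rho>0$,
\[
w=\frac1\rho\int_0^h(\delta_\rho u)(t,x+re_1)\,dr-\frac1\rho\int_0^\rho\delta_rw\,dr .
\]
Hence \eqref{wedge} gives $A(\theta+\delta)\lsm h\eta/\rho+(\eta^{4/d}+\rho\delta^{-8})A(\theta)$. Take $\rho=c\delta^8$ with $c$ and $\eta_1$ small. Then
\[
A(1+2^{-j})\le C2^{8j}h\eta+2^{-9}A(1+2^{-j-1}),\qquad j\ge0 .
\]
Iteration yields $A(2)\lsm h\eta$, and letting $h\to0$ proves \eqref{kin1}.

For \eqref{kin2}, apply \eqref{kin1} to each wedge $\{x\cdot e>a+|t|\}$ with $|e|=1$. Then square and integrate in $e$, using $\int_{e\cdot x\ge|x|/2}|e\cdot z|^2de\gtrsim|z|^2$.
\end{proof}

\section{Theorem \ref{cone} implies Theorem \ref{main}}

Let $u$ be as in Theorem \ref{main} and let $\lambda=1/N$. Constants here may depend on $u$.

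\begin{lem}[Motion of the center]\label{center}
Suppose $u(t)\in H^1_x$ and $P(u)=0$. For each $\sigma\in(0,1)$ there is $C_\sigma$ such that for all $t_0,t_1\in I$,
\[
|x(t_1)-x(t_0)|\le C_\sigma\bigl(\lambda(t_0)+|t_1-t_0|^{1/2}\bigr)+\sigma|E(u)|^{1/2}|t_1-t_0| .
\]
\end{lem}

\begin{proof}
Translate so that $x(t_0)=0$. Let $J$ be the interval between $t_0$ and $t_1$, $T=|J|$ and $D=\sup_J|x(t)|$. Suppose that $D$ exceeds the right side. Fix $\eta\ll\sigma^2$ and put $R=D/\eta$. If $C_\sigma$ is large, then $T\le D^2$, and by Lemma \ref{ap} the mass in $|x-x(t)|>\eta D$ is at most $\eta^2$ for $t\in J$. Applying \eqref{half1} in the $2d$ coordinate directions, we get
\begin{equation}\label{rr}
\int_Jr(t)\,dt\lsm1,\qquad r(t):=R^{-2}+\int_{|x|>R}|u|^pdx .
\end{equation}
Let
\[
a(x)=\int_0^{|x|}2s\phi(s/R)\,ds,\qquad X(t)=\int x\phi(\tfrac x{2R})|u|^2,\qquad k(t)=\int_{|x|>2R}|\nabla u|^2 .
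\]
Then $0\le V_a\lsm D^2$ and $|X(t)-M(u)x(t)|\lsm\eta D$. Since $\nabla^2a\le2$ and $P(u)=0$, the virial identities give
\[
V_a''\le16E(u)-8k+Cr,\qquad|X'|\lsm\eta k^{1/2},\qquad|X''|\lsm R^{-1}(k+r).
\]
Integrate the first inequality against $\rho(t)=\dist(t,\partial J)$. As $|\int_J\rho V_a''|\le2\sup V_a$, we find
\[
\int_J\rho\,(k+r)\,dt\lsm D^2+|E(u)|T^2+T\lsm\sigma^{-2}D^2 .
\]
So some $t_*$ in the middle third of $J$ has $k(t_*)\lsm(D/\sigma T)^2$. For $t\in J$ and $t'$ between $t_*$ and $t$ we have $|t-t'|\le2\rho(t')$. Taylor's formula therefore gives $|X(t)-X(t_*)|\lsm\eta\sigma^{-2}D$. Hence $D\lsm\eta\sigma^{-2}D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (i) and (ii) are invariant under boosts, so Lemma \ref{center} shows that (ii) implies (i). By Lemma \ref{ap}, (i) implies \eqref{H}. Theorem \ref{cone} then gives (ii) and $I=\R$.

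Boost so that $P(u)=0$. Then $x(t)=o(|t|)$ by Lemma \ref{center}. If the center was identically zero before the boost, it follows that the boost was trivial.

We next show $E(u)=0$. As $T\to\infty$, $\sup_t\|u(t)\|_{L^2(|x|>T+|t|)}\to0$. Put $R=30T$ and $J=[0,T]$. By \eqref{kin2}, $\sup_J\|\nabla u\|_{L^2(|x|>R)}\to0$. With $a$ and $r$ as above, \eqref{rr} holds, $\sup_JV_a=o(T^2)$, and $V_a''=16E(u)+o(1)+O(r)$. Integrating against $\dist(t,\partial J)$ gives $4E(u)T^2=o(T^2)$, as required.

Lemmas \ref{ap} and \ref{center} now give
\[
|x(t)-x(t_0)|+\lambda(t)\lsm\lambda(t_0)+|t-t_0|^{1/2}.
\]
For $\ell\ge\lambda(t_0)$ consider the solution $\ell^{d/2}u(t_0+\ell^2t,x(t_0)+\ell x)$. Its center and length scale are $O(1+|t|^{1/2})$, uniformly in $t_0$ and $\ell$. For $\ell=\lambda(t_0)$, this and Lemma \ref{ap} show that $\omega(R)\to0$ uniformly in $t_0$, so Theorem \ref{cone} gives \eqref{reg}. For general $\ell$, \eqref{kin2} applies with a fixed $a$ and gives \eqref{loc} for $R\ge(2a+12)\lambda(t_0)$. For smaller $R$, \eqref{loc} follows from \eqref{reg}.
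\end{proof}

\section{The proof of Theorem \ref{cone}}

\subsection{Global existence}
Suppose $I\ne\R$. If $I$ is a half-line, we arrange $I=(1,\infty)$ and apply \eqref{pc}. So in every case we may assume $I=(0,1)$ and \eqref{H}. After a large translation, \eqref{half1} and \eqref{kin1} show that $\|u\|_{L^p(I\times\{x_1>0\})}$ is as small as we wish and that $\partial_1u\in L^\infty_tL^2_x(I\times\{x_1>0\})$. Thus $v=\chi_0(x_1)u$ lies in $C([0,1];L^2_x)\cap L^p$, vanishes at $t=0,1$, and solves
\[
Lv=Vv+g .
\]
Here $V=-|u|^{4/d}1_{x_1>0}$ is small in $L^{(d+2)/2}_{t,x}$, and $g\in L^\infty_tL^2_x$ is supported in $0\le x_1\le1$. For any bounded symbols with $n_++n_-=1$ we have $v=\mc TLv$, where
\[
\mc TG(t)=i\int_t^1e^{i(t-s)\Delta}n_+(D_1)G(s)\,ds-i\int_0^te^{i(t-s)\Delta}n_-(D_1)G(s)\,ds .
\]

We first show that $e^{\beta x_1}v\in S$ for all $\beta>0$. Choose the entire functions $n_\pm(\xi)=\pi^{-1/2}\int_{-\infty}^{\pm\xi}e^{-r^2}dr$. By a shift of contour, $e^{\beta x_1}\mc Te^{-\beta x_1}$ has the same form as $\mc T$, with $n_\pm$ replaced by
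\begin{equation}\label{conj}
e^{i(t-s)\beta^2}e^{2\beta(t-s)\xi_1}n_\pm(\xi_1+i\beta),\qquad0\le\pm(s-t)\le1 .
\end{equation}
These symbols have supremum and variation $O_\beta(1)$, so Lemma \ref{str} applies. Let $w_b=e^{\beta\min(x_1,b)}$. Splitting $G$ at $x_1=b$, we get $\|w_b\mc TG\|_S\le C_\beta\|w_bG\|_{S'}$ uniformly in $b$. Choose $a$ with $C_\beta\|V\|_{L^{(d+2)/2}(x_1>a)}\le\frac12$. Then $\|w_bv\|_S\le\frac12\|w_bv\|_S+C(\beta,a,u)$, and letting $b\to\infty$ proves the claim.

By interpolation, $f=e^{\beta x_1}v$ is continuous in $L^2_x$ and vanishes at $t=0,1$. Solve the conjugated equation for $\hat f$ backward in time on $\xi_1>0$ and forward on $\xi_1<0$. This expresses $f$ in terms of $e^{\beta x_1}Lv$ through the symbols \eqref{conj}, with $n_\pm(\xi_1+i\beta)$ replaced by $1_{\pm\xi_1>0}$. Their supremum and variation are bounded independently of $\beta$. Hence
\[
\|f\|_{L^p}\le C(d)\bigl(\|V\|_{L^{(d+2)/2}}\|f\|_{L^p}+e^\beta\|g\|_{L^1_tL^2_x}\bigr).
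\]
Absorb the first term and let $\beta\to\infty$. We find that $u=0$ for $x_1>1$. Lemma \ref{uc} gives $u=0$, a contradiction.

\subsection{Iteration to prove regularity}
Now $I=\R$, and it is enough to estimate $u(0)$. Let
\[
\Omega_R=\{(t,x):R|t|<1+|x|\}.
\]
These sets decrease in $R$ and contain the slice $t=0$. A translation by $(\tau,y)$ with $|\tau|\le\frac1{4R}$ and $|y|\le\frac14$ maps $\Omega_{2R}$ into $\Omega_R$.

For large $R'$, \eqref{half2} bounds the $L^p$ norm of $u$ on $|x|>\sqrt d(R'+2)(1+|t|)$ by $C\omega(R')$. The rest of $\Omega_R$ lies in $|t|<1/R'$ when $R$ is large. Thus
\begin{equation}\label{small}
\|u\|_{L^p(\Omega_R)}\to0\quad\text{as }R\to\infty,
\end{equation}
and $u\in S_0(\Omega_R)$ for large $R$. The same holds uniformly for the time translates of $u$ by $|t_0|\le\tau_0$. All constants below depend only on the data listed in the theorem.

\begin{lem}\label{moll}
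Let $0<\eta<1$ and $R\ge R(d)$. There is a convolution operator $B$, with kernel supported in $\{|t|\le R^{-2},|x|\le R^{-1}\}$ and having $k$-th derivatives of $L^1$ norm $O_{\eta,k}(R^{2k})$, such that for $w\in S_0(\Omega_R)$,
\[
\|w-Bw\|_{S(\Omega_{16R})}\le C(d)\bigl(\|Lw\|_{L^{p'}(\Omega_R)}+\eta\|w\|_{S(\Omega_R)}\bigr).
\]
\end{lem}

\begin{proof}
For $|e|=1$, the wedge $\{x\cdot e>R|t|-1\}$ lies in $\Omega_R$. So \eqref{wedge}, with $\theta=\delta=1$ and rescaled by $R$, controls differences in the direction $e$ on $\{x\cdot e>2R|t|-\frac34\}$. Cover $\R^d$ by finitely many sectors, each with a basis of unit vectors $e$ such that $x\cdot e\ge|x|/2$ on the sector. On the part of $\Omega_{16R}$ over the sector we have $x\cdot e\ge2R|t|-\frac18$. Expanding $y$ in this basis and telescoping, we obtain for $|y|\le c(d)$
\[
\|w(t,x+y)-w\|_{S(\Omega_{16R})}\lsm\|Lw\|_{L^{p'}(\Omega_R)}+R|y|\,\|w\|_{S(\Omega_R)}.
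\]
This gives the required bound for $w-Aw$, where $A$ is a spatial mollifier of radius $\rho=\eta/R$. Next, for $|\tau|\le\eta\rho^2$,
\[
Aw(t+\tau)-Aw(t)=i\int_0^\tau(\Delta Aw-ALw)(t+r)\,dr .
\]
In $S(\Omega_{16R})$ the first term is $O(\eta\|w\|_{S(\Omega_R)})$. By Young's inequality the second is $O(\|Lw\|_{L^{p'}(\Omega_R)})$, since $|\tau|\le\rho^2$. We take $B$ to be $A$ followed by a time mollifier of radius $\eta\rho^2$.
\end{proof}

Let $\delta_h$ act in any one of the variables $t,x_1,\dots,x_d$, and put $A_k(R)=\|\delta_h^ku\|_{S(\Omega_R)}$. We allow all $k\ge1$ if $d\le2$, and $k=1,2$ if $d\ge3$. In the latter case let $\gamma=s_d/2=\min(2,1+\frac4d)$. Then
\begin{equation}\label{sec}
|\delta_h^2F(u)|\lsm U^{\frac4d}|\delta_h^2u|+U^{1+\frac4d-\gamma}|\delta_hu|^\gamma,
\end{equation}
where $U$ is the sum of $|u|$ at the three points involved. For $d\le2$, $F$ is a monomial in $u,\bar u$, and we use the discrete Leibniz rule instead. Lemma \ref{moll}, H\"older and \eqref{small} show that for every $\eta>0$ there is $R_\eta$ such that
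\begin{equation}\label{rec}
A_k(16R)\le\eta A_k(R)+C_{\eta,k}(hR^2)^k+C_kE_k(R/2),\qquad R_\eta\le R\le h^{-1/2}.
\end{equation}
Here $E_1=0$, and $E_2=A_1^\gamma$ if $d\ge3$. If $d\le2$, $E_k$ is the sum of the products $A_{k_1}\cdots A_{k_l}$ with $l\ge2$, $k_i\ge1$ and $\sum k_i=k$.

Given a small $\eps>0$, take $\eta=16^{-2k/\eps}$ and iterate \eqref{rec} from $R=2h^{-\eps/2}$ up to $R=h^{-\eps}$. The accumulated power of $\eta$ is $O(h^k)$. By induction on $k$, for small $h$,
\[
A_k(h^{-\eps})\lsm_{\eps,k}h^{\gamma_k-C_k\eps},
\]
where $\gamma_k=k$, except that $\gamma_2=\gamma$ when $d\ge3$. Thus $\|\delta_h^ku(t)\|_2\lsm h^{\sigma}$ for every $\sigma<\gamma_k$ and $|t|\le\tau_0$. Spatial differences now finish the proof for $d\le2$.

Let $d\ge3$ and $1<\sigma<\gamma$. On $|t|\le\tau_0/2$, spatial differences bound $u$ in $L^\infty_tH^1_x$, and time differences bound it in $C^{1,\sigma-1}_tL^2_x$. We use the equation $\Delta u=-iu_t-F(u)$. If $u\in H^r_x$ with $1\le r<\frac{2d}{d+4}$, Sobolev embedding gives $F(u)\in H_x^{r(1+4/d)-2}$, so $u\in H_x^{r(1+4/d)}$. After finitely many steps $r\ge\frac{2d}{d+4}$. Then $F(u)\in L^2_x$, and hence $u\in L^\infty_tH^2_x$.

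For $d\ge5$ and spatial differences, \eqref{sec} and Sobolev embedding give
\[
\|\delta_h^2F(u)\|_2\lsm\|u\|_{\frac{2d}{d-4}}^{4/d}\|\delta_h^2u\|_{H^{2-8/d}}+\|\delta_hu\|_{H^{2d/(d+4)}}^{1+4/d}\lsm h^{8/d}.
\]
For $d=3,4$ the same argument gives every exponent below $2$, using $H^1\subset L^4$ and $u\in L^r$ for all $2\le r<\infty$. In all cases $F(u)\in L^\infty_tH^{2\sigma-2}_x$.

Finally let $v=\phi(4t/\tau_0)u$. Then $Lv\in L^\infty_tH_x^{2\sigma-2}$ and $v\in C^{1,\sigma-1}(\R;L^2_x)$. With all norms in $L^\infty_tL^2_x$, we have for $N\ge1$ and $\tau>0$
\[
N^2\|P_Nv\|\lsm\|P_Nv_t\|+N^{2-2\sigma}\lsm\tau^{-1}\|P_Nv\|+\tau^{\sigma-1}+N^{2-2\sigma}.
\]
Taking $\tau$ to be a large multiple of $N^{-2}$ gives $\|P_Nv\|\lsm N^{-2\sigma}$. Since $2\sigma$ can be taken arbitrarily close to $s_d$, Theorem \ref{cone} is proved.\qed

\section{The proof of Theorem \ref{rigid}}

Let $d\ge5$. We write $(f,g)=\re\int f\bar g$ and
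\[
X=L^\infty_tL^2_x\cap L^2_tL_x^{\frac{2d}{d-2}},\qquad X'=L^2_tL_x^{\frac{2d}{d+2}} .
\]
Note that $X\subset L^p_{t,x}$, and that a potential in $L^\infty_tL^{d/2}_x$ maps $X$ to $X'$. Let $G$ be the group of maps
\[
(gv)(x)=\lambda^{-\frac d2}e^{i\gamma+i\xi\cdot(x-x_0)}v(y),\qquad y=\frac{x-x_0}\lambda .
\]
The orbit $\mc Q=GQ$ is closed in $L^2_x$. We use three known results.
\begin{enumerate}
\item[(A)] \cite{W83} If $f\in H^1_x$ and $M(f)=M(Q)$, then $E(f)\ge0$, and $E(f)=0$ implies $f\in\mc Q$.
\item[(B)] \cite[Theorem 2]{Dseq} If $u$ is as in Theorem \ref{rigid}, then $\dist_{L^2}(u(t_n),\mc Q)\to0$ for some $t_n\to\sup I$.
\item[(C)] \cite{TVZ,D15} If $u_n$ are solutions of mass $M(Q)$ whose $L^p_{t,x}$ norms before and after time $t_n$ both tend to infinity, then a subsequence of $u_n(t_n)$ converges in $L^2_x$ modulo $G$.
\end{enumerate}

\begin{prop}\label{near}
There is $\alpha_0>0$ such that the conclusion of Theorem \ref{rigid} holds for every maximal-lifespan solution with $M(u)=M(Q)$ and $\dist(u(t),\mc Q)\le\alpha_0$ on $[0,\sup I)$.
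\end{prop}

\begin{proof}[Proposition \ref{near} implies Theorem \ref{rigid}]
This reduction is Dodson's \cite{D1,D2}. Suppose that $\dist(u(t),\mc Q)$ is not eventually at most $\alpha_0$. By (B) there are intervals $[a_n,b_n]$ with $a_n\to\sup I$ on which the distance is at most $\alpha_0$, such that it equals $\alpha_0$ at $a_n$ and tends to $0$ at $b_n$. By (C) we may assume $g_nu(a_n)\to v_0$ with $g_n\in G$. Then $\dist(v_0,\mc Q)=\alpha_0$, so the solution $v$ with data $v_0$ is not a solitary wave. By stability \cite{TVZ}, $v$ does not scatter backward in time.

If the rescaled lengths of $[a_n,b_n]$ had a limit point $\tau$ in the lifespan of $v$, then $v(\tau)\in\mc Q$, which is impossible. So $v$ stays within $\alpha_0$ of $\mc Q$ forward in time. By Proposition \ref{near} it is a pseudo-conformal solution. But those scatter backward in time, a contradiction.
\end{proof}

The rest of this section proves Proposition \ref{near}.

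\subsection{Modulation and local smoothing}
Recall that $Q$ is Schwartz and $|\nabla Q|+|\Delta Q|\lsm Q\lsm e^{-c|y|}$. Let
\[
\Lambda=\tfrac d2+y\cdot\nabla,\qquad D=-i\Lambda,\qquad\mc L=-\Delta+1-V,
\]
where $V=F'(Q)$ is the real-linear map $z\mapsto Q^{4/d}(z+\frac4d\re z)$. Direct computation gives
\[
\mc L\Lambda Q=-2Q,\quad\mc L\partial_jQ=0,\quad\mc L(i|y|^2Q)=4DQ,\quad\mc LQ=-(p-2)Q^{p-1}.
\]
By \cite{W85,Kw} (see also \cite{CGNT}) there is $c_0\in(0,1)$ with
\begin{equation}\label{coer}
(\mc L\zeta,\zeta)\ge c_0\|\zeta\|_{H^1}^2-C\sum(\zeta,Z)^2,\qquad Z\in\{Q,\,iQ,\,y_jQ,\,|y|^2Q\}.
\end{equation}

The matrix of pairings of $iQ,iy_jQ,\partial_jQ,\Lambda Q$ with $iQ,i\partial_jQ,y_jQ,|y|^2Q$ is diagonal and invertible, and $u\in C^1_tH^{-2}_x$. The implicit function theorem therefore gives $g(t)\in G$, with $C^1$ parameters, such that
\begin{equation}\label{orth}
u=g(Q+\eps)=:q+e,\qquad\eps\perp iQ,\ i\partial_jQ,\ y_jQ,\ |y|^2Q,
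\end{equation}
and $\alpha:=\|\eps\|_2\sim\dist(u,\mc Q)$. The mass constraint reads $2(\eps,Q)=-\alpha^2$. In the time variable $s=\int_0^t\lambda^{-2}$,
\begin{gather*}
\eps_s=-i\mc L\eps+i\mc N+\mc X(Q+\eps),\qquad\mc N=F(Q+\eps)-F(Q)-V\eps,\\
\mc X=\tfrac{\lambda_s}\lambda\Lambda+\bigl(\tfrac{(x_0)_s}\lambda-2\lambda\xi\bigr)\cdot\nabla-i\lambda\xi_s\cdot y+im(s),
\end{gather*}
with $m$ real and $|\mc N|\lsm\min(|\eps|^{1+4/d},Q^{4/d-1}|\eps|^2)$. Differentiating the orthogonality conditions shows that all coefficients of $\mc X$ are $O(\alpha)$, and that
\begin{equation}\label{mod}
|\lambda\xi_s|\lsm\alpha^2,\qquad\|yQ\|_2^2\,\frac{\lambda_s}\lambda=4(\eps,DQ)+O(\alpha^2).
\end{equation}
In the original variables,
\begin{equation}\label{eq-e}
Lq+F(q)=\mc M,\qquad Le=F(q)-F(q+e)-\mc M,\qquad\mc M=-i\lambda^{-2}g\mc XQ .
\end{equation}
The flow is Lipschitz from $L^2_x$ to $X$ near $e^{it}Q$ on bounded time intervals. Normalizing $g=1$ at a given time $s_0$, we see that $s$ ranges over all of $[0,\infty)$, and that
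\begin{equation}\label{unit}
\alpha(s)\sim\alpha(s_0),\qquad\|e\|_X+\|Le\|_{X'}\lsm\alpha(s_0)\qquad\text{on }|s-s_0|\le2 .
\end{equation}

We need a form of local smoothing along a curve.

\begin{lem}\label{ls}
Suppose $|\dot x_0(t)|\le\nu$ on a time interval, and let $K\ge K(d)$. On this interval,
\[
\bigl\|(\nu^{-2}+|x-x_0(t)|^2)^{-\frac12}P_{>K\nu}w\bigr\|_{L^2_{t,x}}\lsm K^{-\frac12}\bigl(\|w\|_X+\|Lw\|_{X'}\bigr).
\]
\end{lem}

\begin{proof}
Scale to $\nu=1$. By Fatou's lemma we may assume that $w$ has bounded frequency support. Split $P_{>K}$ into $2d$ Mikhlin multipliers supported in $\pm\xi_j\ge cK$. It is enough to treat the piece $v$ with $\xi_1\ge cK$. Take a real Schwartz function $\psi\ne0$ with $\hat\psi$ supported in $[-1,1]$, and let $\Psi$ be a primitive of $\psi^2$. Evaluate both at $x_1-x_{0,1}(t)-b$. Then
\[
\frac d{dt}\int\Psi|v|^2=2\im\int\overline{\psi v}\,\partial_1(\psi v)-\dot x_{0,1}\|\psi v\|_2^2+2\im\int\Psi\bar vLv .
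\]
Since $\psi v$ has frequencies $\xi_1\ge cK-1$, the first two terms together are at least $cK\|\psi v\|_2^2$. Integrate in $t$, and then in $b$ against $\jp b^{-2}$.
\end{proof}

\subsection{A bounded virial functional}

\begin{lem}\label{decay}
If $\alpha_0$ is small, then $\int_s^\infty\alpha^2\lsm(1+s)^{-1}$, and $\lambda(s')\lsm\lambda(s)$ for $s'\ge s$.
\end{lem}

\begin{proof}
Let $K$ be large, and let $o(1)$ denote constants tending to $0$ as $K\to\infty$. Put $a=K^2\jp{y/K}$, $\Lambda_a=\nabla a\cdot\nabla+\frac12\Delta a$, $\Lambda_K=P_{\le K}\Lambda_aP_{\le K}$, $D_K=-i\Lambda_K$, and
\[
\mc V=2(\eps,DQ)+(\eps,D_K\eps).
\]
This is a $C^1$ function of $s$, because $e\in C^1_tH^{-2}_x$ and $gD_Kg^{-1}$ is a $C^1$ family of operators from $H^{-2}$ to $H^2$. We have $(\mc XQ,DQ)=0$. Also $[D,\mc X]Q$ is a real combination of $y_jQ$ and $i\partial_jQ$, so it is orthogonal to $\eps$. Therefore
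\[
\mc V_s=2(\mc L\eps-\mc N,\Lambda Q+\Lambda_K\eps)+2(\eps,(D_K-D)\mc XQ)+(\eps,[D_K,\mc X]\eps).
\]
The commutators of $D_K$ with $y_j$, $\partial_j$, $\Lambda$ are bounded on $L^2$. So the last two terms are $o(1)\alpha^2+O_K(\alpha^3)$.

We expand the first term. Let $z=P_{\le K}\eps$ and $\rho=\jp{y/K}^{-3/2}$, so that $\nabla^2a\ge\rho^2$. The mass constraint gives $2(\mc L\eps,\Lambda Q)=2\alpha^2$. Integration by parts and the bound $\|\jp y^3[P_{\le K},V]\eps\|_2\lsm\alpha/K$ give
\[
2(\mc L\eps,\Lambda_K\eps)\ge2\|\rho\nabla z\|_2^2+((y\cdot\nabla V)z,z)-o(1)(\alpha^2+\|\rho\nabla z\|_2^2).
\]
By Bernstein, $(\mc N,\Lambda_K\eps)=O_K(\alpha^{2+4/d})$. Next,
\[
\mc N=\tfrac12F''(Q)[\eps,\eps]+O(Q^{2/d-1}|\eps|^{2+2/d}).
\]
Since $F$ is a gradient and $F'$ is homogeneous of degree $\frac4d$,
\[
(F''(Q)[\eps,\eps],\Lambda Q)=\bigl(\tfrac4d\tfrac{\Lambda Q}QV\eps,\eps\bigr)=((2V+y\cdot\nabla V)\eps,\eps).
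\]
Replacing $\eps$ by $z$ here costs $O(\alpha\|\jp y^{-1}P_{>K}\eps\|_2)$, and the terms with $y\cdot\nabla V$ then cancel. With $\zeta=\rho z$ we arrive at
\begin{gather*}
\mc V_s\ge2\bigl[(\mc L\zeta,\zeta)+\alpha^2-\|\zeta\|_2^2\bigr]-o(1)(\alpha^2+\|\nabla\zeta\|_2^2)-\mc E,\\
\mc E=C\alpha\|\jp y^{-1}P_{>K}\eps\|_2+C\|\eps\|_{2+2/d}^{2+2/d}+C_K\alpha^{2+4/d}.
\end{gather*}
We have $\|\zeta\|_2\le\alpha$, and $(\zeta,Z)=o(1)\alpha+O(\alpha^2)$ for each $Z$ in \eqref{coer}. Hence $\mc V_s\ge c_0\alpha^2-\mc E$ for large $K$ and small $\alpha_0$.

Consider an $s$-interval of length between $1$ and $2$, and normalize $g=1$ at a point $s_0$ in it. There $P_{>K}\eps=P_{>K}g^{-1}P_{>K/4}e$, and $P_{>K}$ is uniformly bounded on $L^2(\jp y^{-2}dy)$. By \eqref{unit} and Lemma \ref{ls},
\[
\int\mc E\,ds\lsm\bigl(K^{-1/2}+C_K\alpha_0^{2/d}\bigr)\alpha(s_0)^2 .
\]
Fixing $K$ and then $\alpha_0$, we conclude that $|\mc V|\lsm\alpha$ and
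\[
\mc V(s_2)-\mc V(s_1)\ge\frac{c_0}2\int_{s_1}^{s_2}\alpha^2\qquad\text{whenever }s_2\ge s_1+1 .
\]
So $\Theta(s)=\int_s^\infty\alpha^2$ is finite, and $\alpha\to0$ by \eqref{unit}. It follows that $0\le\Theta\lsm-\mc V\lsm\alpha$. Thus $\Theta'\le-c\Theta^2$, which gives the first claim. Since $\mc V\le0$, \eqref{mod} gives $\lambda_s/\lambda\le C\alpha^2$, which gives the second.
\end{proof}

We can now reduce to $\sup I=\infty$. If $\sup I$ is finite, translate it to $0$. As $\lambda_s/\lambda\to0$ and $|t|=\int_s^\infty\lambda^2$, we have $\lambda^2/|t|\to0$. Up to an affine phase, $e^{-i|x|^2/4t}$ equals $e^{-i\lambda^2|y|^2/4t}$. Hence $\dist(e^{-i|x|^2/4t}u(t),\mc Q)\to0$. So the image of $u$ under \eqref{pc} is global forward in time and approaches $\mc Q$. It remains to show that $u$ is a solitary wave when $\sup I=\infty$.

\subsection{An almost conserved energy}
Let $\kappa=\frac1{10d}$. Since $\int_0^\infty\lambda^2ds=\infty$, there are arbitrarily large $s_*$ with $\lambda(s_*)\ge s_*^{-1/2-\kappa}$. By Lemma \ref{decay} we can choose $\sigma\in[s_*/4,s_*/2]$ with
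\[
\alpha(\sigma)\lsm\sigma^{-1},\qquad\lambda(s)^{-1}\lsm\sigma^{1/2+\kappa}\quad\text{for }s\le2\sigma .
\]
Let $T=t(\sigma)$ and $\xi_\sigma=\xi(\sigma)$. Until the last step we work in the Galilean frame in which $\xi(\sigma)=0$. By \eqref{mod} and Lemma \ref{decay} there is $\nu\sim\sigma^{1/2+\kappa}$ such that for $s\le2\sigma$,
\[
\lambda^{-1}+|\xi|+|\dot x_0|\le\nu,\qquad|\xi|\lsm\nu(1+s)^{-1}.
\]
With $\mu=\alpha+(1+s)^{-1}\in L^2(ds)$, it follows that
\begin{equation}\label{qt}
|\partial_ty|\lsm\nu^2\jp y,\qquad|q_t|\lsm\nu^2\jp y|q|,\qquad\bigl|\partial_t|q|\bigr|\lsm\nu^2\mu\jp y|q| .
\end{equation}
Summing \eqref{unit} gives $\|e\|_X+\|Le\|_{X'}\lsm1$ on $[0,\infty)$. Put
\[
h_0=\sigma^{-2+\kappa},\qquad\theta=h_0\nu^2\sim\sigma^{-1+3\kappa}.
\]
From now on $\delta_h$ acts in $t$, and $0<h\le h_0$.

\begin{lem}\label{long}
The function $w=\delta_he$ satisfies $\|w\|_{X([0,T])}\lsm\theta$.
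\end{lem}

\begin{proof}
Let $Lz=-\mc M$ with $z(T)=0$. Since $\int\alpha^2ds\lsm1$, the endpoint Strichartz estimate gives
\[
\|z_t\|_X\lsm\|\Delta\mc M\|_{X'}+\|\mc M\|_X\lsm\nu^2\quad\text{on }[0,T+h_0].
\]
So $\tilde w=w-\delta_hz$ satisfies $\|w-\tilde w\|_X\lsm\theta$ and $\|\tilde w(T)\|_2\lsm\alpha(\sigma)+\theta\lsm\theta$. From \eqref{eq-e} and the inequality $|F'(a+b)-F'(a)|\lsm|a|^{4/d-1}|b|$,
\[
|L\tilde w|\lsm\bigl(|q|+|e|+|e(t+h)|\bigr)^{\frac4d}|w|+|e(t+h)|\int_t^{t+h}|q|^{\frac4d-1}|q_t|\,dt' .
\]
By \eqref{qt} the last integral is $O(\theta)$ in $L^\infty_tL^{d/2}_x$. Thus $Y=\|\tilde w\|_X+\|L\tilde w\|_{X'}$ obeys
\[
Y\lsm\theta+\alpha_0^{4/d}Y+\||q|^{2/d}w\|_{L^2_{t,x}} .
\]
Split $w$ at frequency $K\nu$. By Bernstein, $P_{\le K\nu}e_t=iP_{\le K\nu}(\Delta e-Le)$ is $O(K^2\nu^2)$ in $L^2_tL_x^{2d/(d-2)}$. So the low frequencies contribute $O(K^2\theta)$ to the last norm. Since $|q|^{2/d}\lsm(\nu^{-2}+|x-x_0|^2)^{-1/2}$, Lemma \ref{ls} bounds the contribution of the high frequencies by $O(\theta+K^{-1/2}Y)$. The implicit constants multiplying $Y$ depend only on $d$. Taking $K$ large and $\alpha_0$ small gives $Y\lsm\theta$.
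\end{proof}

Define
\[
\mc J_h(t)=\im\int u(t)\overline{u(t+h)}\,dx+\Bigl(1-\frac2p\Bigr)\int_t^{t+h}\|u(t')\|_p^p\,dt' .
\]
This makes sense for $L^2_x$ solutions, and $\mc J_h/h\to2E(u)$ for smooth ones.

\begin{lem}\label{energy}
We have $|\mc J_h(t)|\lsm\sigma^{-2}$ for $0\le t\le T$.
\end{lem}

\begin{proof}
We begin with $t=T$. Normalize $T=0$ and $g(T)=1$. This needs no boost, and it replaces $h$ by a number at most $\theta$. Write $u=e^{it}(Q+r)$. Then $\|r\|_{X([0,1])}\lsm\sigma^{-1}$ and $2(r,Q)=-\|r\|_2^2$. The function $\beta=(r,iQ)$ satisfies $\beta'=(p-2)(r,Q^{p-1})+O(\sigma^{-2})$. Expanding in $r$ and using the Pohozaev identity $M(Q)=(1-\frac2p)\|Q\|_p^p$, we find
\[
\mc J_h(T)=M(Q)(h-\sin h)+(1-\cos h)(\beta(h)-\beta(0))+O(\sigma^{-2})=O(\theta^3+\sigma^{-2}).
\]

We undo this normalization and estimate the increment. By the equation, $\mc J_h'=\int\mc R\,dx$, where, with $a=u(t,x)$ and $b=u(t+h,x)$,
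\[
\mc R=(p-2)\int_{|a|}^{|b|}\tau^{p-3}\bigl(\tau^2-\re a\bar b\bigr)\,d\tau .
\]
If $\re a\bar b$ is replaced by $|a||b|$, the integral is antisymmetric in $|a|,|b|$ and vanishes to second order at $|a|=|b|>0$, hence to third order. Also $0\le|a||b|-\re a\bar b\le|a-b|^2$. By homogeneity, and since $2<p<3$,
\begin{equation}\label{R}
|\mc R|\lsm\bigl||a|-|b|\bigr|\,|a-b|^2(|a|+|b|)^{p-3}\le|a-b|^p .
\end{equation}
Note that $b-a=\delta_hq+w$. We integrate over $[0,T]\times\R^d$, divided into four regions. Each region is taken outside the earlier ones.

1. Where $|w|\ge|\delta_hq|$, we have $|\mc R|\lsm|w|^p$. This contributes $O(\theta^p)$ by Lemma \ref{long}. Elsewhere $|a-b|\le2|\delta_hq|$.

2. By \eqref{qt}, $\jp{y(t')}\sim\jp{y(t)}$ for $t\le t'\le t+h$. So the region $|y|>1/\theta$ contributes $O(\sigma e^{-c/\theta})$. Elsewhere \eqref{qt} gives $|q(t')|\sim|q(t)|$ and $|\delta_hq|\lsm\theta\jp y|q|$.

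3. Where $|e|>|q|/2$, we have $|\mc R|\lsm\theta^p\jp y^p|q|^{4/d}|e|^2$. This contributes $O(\theta^p)$.

4. In the remaining region $|a|\ge|q|/2$. The unit vectors of $q+e$ and $q$ differ by at most $2|e|/|q|$. Hence by \eqref{qt},
\[
\bigl||a|-|b|\bigr|\le|w|+\int_t^{t+h}\bigl|\partial_{t'}|q(t')+e(t)|\bigr|\,dt'\lsm|w|+\theta\jp y(\mu|q|+|e|).
\]
So \eqref{R} gives $|\mc R|\lsm\theta^2\jp y^3|q|^{p-1}\bigl(|w|+\theta\mu|q|+\theta|e|\bigr)$. The bracket is $O(\theta)$ in $L^2_tL_x^{2d/(d-2)}$, and $\|\jp y^3|q|^{p-1}\|_{X'([0,T])}\lsm\sigma^{1/2}$. This region contributes $O(\theta^3\sigma^{1/2})$.

Since $p(1-3\kappa)>2$ and $\frac52-9\kappa>2$, all contributions are $O(\sigma^{-2})$.
\end{proof}

\begin{proof}[Completion of the proof of Proposition \ref{near}]
We now write $u$ for the original solution and $u_\sigma$ for the boosted one, and let $\sigma\to\infty$. By Duhamel's formula,
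\begin{multline*}
\im\int u_\sigma(t)\overline{u_\sigma(t+h)}\,dx=\int\sin(h|\zeta-\xi_\sigma|^2)|\hat u(t,\zeta)|^2d\zeta\\
-\int_0^h\bigl(F(u_\sigma(t+r)),e^{i(r-h)\Delta}u_\sigma(t)\bigr)\,dr .
\end{multline*}
We have $h_0\jp{\xi_\sigma}^2\lsm\theta\to0$. By continuity of translations, $u_\sigma(t\pm r)-u_\sigma(t)\to0$ in $L^p([0,1]\times\R^d)$, uniformly for $0\le r\le h_0$. The dispersive estimate gives
\[
\|e^{-ir\Delta}u_\sigma(t)-u_\sigma(t-r)\|_p\lsm\int_0^{h_0}\tau^{-2/p}\|u(t-r+\tau)\|_p^{p-1}d\tau .
\]
By Hardy--Littlewood--Sobolev and dominated convergence, this tends to $0$ in $L^p_t([0,1])$, uniformly in $r$. Therefore, uniformly for $h\le h_0$,
\[
\int_0^1\mc J_h\,dt=\int_0^1\!\!\int\sin(h|\zeta-\xi_\sigma|^2)|\hat u|^2d\zeta\,dt-h\Bigl(\frac2p\int_0^1\|u\|_p^p\,dt+o(1)\Bigr).
\]
By Lemma \ref{energy} the left side is $o(h_0)$. Applying $2h_0^{-2}\int_0^{h_0}dh$, we get
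\[
\int_0^1\!\!\int\frac{2\bigl(1-\cos(h_0|\zeta-\xi_\sigma|^2)\bigr)}{h_0^2|\zeta-\xi_\sigma|^2}\,|\hat u|^2d\zeta\,dt=\frac2p\int_0^1\|u\|_p^p\,dt+o(1).
\]
The symbol is nonnegative, and for fixed $\zeta$ it equals $(1+o(1))|\zeta-\xi_\sigma|^2$. By Fatou's lemma $\xi_\sigma$ stays bounded, so $\xi_\sigma\to\xi_*$ along a subsequence. A second use of Fatou's lemma shows that $u\in L^2([0,1];H^1_x)$ and
\[
\int_0^1E\bigl(e^{-ix\cdot\xi_*}u(t)\bigr)\,dt\le0 .
\]
By (A), $u(t)\in\mc Q$ for some $t$. By uniqueness $u$ is a solitary wave. This proves Proposition \ref{near} and Theorem \ref{rigid}.
\end{proof}

\end{document}
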